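\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\RD}{\operatorname{RD}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
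\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title[Majorizing measures for log-concave tails]{An elementary proof of the
majorizing measure theorem for log-concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Wang and Wu characterized the expected supremum of a canonical process
with independent symmetric coordinates and arbitrary log-concave tails by a
rate--distortion integral and by two majorizing-measure functionals. We give
a short self-contained proof of their full theorem, including the comparison
for each prescribed law of the index. A one-dimensional property of
entropically regularized couplings proves the comparison up to the expected
$\ell_1$ norm of the index. A shortened form of the Cauchy channel argument of
Liu and Zadik then removes this error. No theorem on Gaussian, exponential or
Bernoulli processes is assumed. The proof uses no convex order, no replication
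of the index and no expansion of the tails.
\end{abstract}

\maketitle

\section{Introduction}

A random vector $Y=(Y_1,\ldots,Y_n)$ with independent symmetric coordinates
defines the canonical process $x\mapsto\ip xY$. One would like to determine
\[
 S_Y(T)=\E\max_{x\in T}\ip xY,\qquad T\subset\R^n\text{ finite},
\]
within a universal factor from the geometry of $T$. This was done by Fernique
and Talagrand for Gaussian coordinates \cite{Fer,Tal87}, and by Bednorz and
Lata\l a for signs \cite{BL}. Hu, Wang and Wu \cite{HWW} recently found a
formula that covers all log-concave tails. It also describes the finer quantity
\[
 B_Y(\mu)=\sup\bigl\{\E\ip XY:\ X\sim\mu\bigr\},
\]
where $\mu$ is a finitely supported law and $X$ may be coupled with $Y$ in any
way. If $\cP(T)$ denotes the set of laws on $T$, then taking for $X$ a point
at which the maximum is attained shows that
\begin{equation}\label{eq:set-law}
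 S_Y(T)=\sup_{\mu\in\cP(T)}B_Y(\mu).
\end{equation}

This note gives an elementary proof of their theorem. We write $C$ for a
universal constant, not always the same one. The notation $a\lesssim b$ means
$a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Entropy, mutual
information and relative entropy are denoted by $\Ent$, $I$ and $\KL$, and are
taken to base $e$.

\subsection{The main theorem}

We keep the setting of \cite{HWW}. The $Y_i$ are independent, symmetric and
not identically zero, and each function
\[
 N_i(u)=-\log\Prob(|Y_i|\ge u)\in[0,\infty],\qquad u\ge0,
\]
is convex. It is also nondecreasing and left-continuous, with $N_i(0)=0$.
Bounded coordinates with atoms at their endpoints are included. Let
\[
 q_i(p)=\sup\{u\ge0:N_i(u)\le p\},\qquad b_i=\lim_{p\to\infty}q_i(p),
\]
and normalize the coordinates by $q_i(1)=1$. On $[0,b_i)$ consider the potential
\[
 V_i(u)=u^2\quad(u\le1),\qquad V_i(u)=2N_i(u)-1\quad(1<u<b_i).
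\]
If $b_i>1$, then $N_i(1)=1$ and the right derivative of $N_i$ at $1$ is at
least one. So $V_i$ is convex, and its right derivative $\sigma_i$ is positive,
finite and nondecreasing on $(0,b_i)$. The intrinsic cost is
\begin{equation}\label{eq:Psi}
 \Psi_i(r)=\int_0^{b_i}\sigma_i(u)\ind_{\{\sigma_i(u)<|r|\}}\,du.
\end{equation}
In particular $\Psi_i(r)=r^2/4$ for $|r|\le2$.

More generally, a \emph{cost} is a family $d=(d_i)_{i\le n}$ of even functions
$d_i:\R\to[0,\infty]$ that vanish at zero and are nondecreasing on
$[0,\infty)$. For $t>0$ and finitely supported laws $\mu,\nu$ put
\begin{gather*}
 D^d_t(x,y)=\sum_{i}d_i\Bigl(\frac{x_i-y_i}t\Bigr),\qquad
 F^d_t(x,\nu)=-\log\sum_y\nu(y)e^{-D^d_t(x,y)},\\
 \RD^d_\mu(t)=\inf_{X,X'\sim\mu}\bigl\{I(X;X')+\E D^d_t(X,X')\bigr\},\qquad
 \cR^d(\mu)=\int_0^\infty\RD^d_\mu(t)\,dt.
\end{gather*}
With $r_k=2^{-k}$, the three functionals of a finite set $T$ are
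$\cR^\Psi(T)=\sup_{\mu\in\cP(T)}\cR^\Psi(\mu)$ and
\[
 \Gamma^\Psi(T)=\inf_{(\nu_k)\in\cP(T)^\Z}\max_{x\in T}
   \sum_{k\in\Z}r_kF^\Psi_{r_k}(x,\nu_k),\qquad
 \cM^\Psi(T)=\inf_{\nu\in\cP(T)}\max_{x\in T}\int_0^\infty F^\Psi_t(x,\nu)\,dt.
\]

\begin{theorem}[{Hu, Wang and Wu \cite[Theorem~1.1]{HWW}}]\label{thm:main}
Every finitely supported law $\mu$ on $\R^n$ satisfies
\begin{equation}\label{eq:main-law}
 B_Y(\mu)\asymp\cR^\Psi(\mu),
\end{equation}
and every finite nonempty $T\subset\R^n$ satisfies
\begin{equation}\label{eq:main-set}
 S_Y(T)\asymp\Gamma^\Psi(T)\asymp\cM^\Psi(T)\asymp\cR^\Psi(T).
\end{equation}
\end{theorem}

For signs $\Psi_i(r)=\min(1,r^2/4)$, and for Gaussian coordinates
$\Psi_i(r)\asymp r^2$. For symmetric exponentials $\Psi_i(r)=\infty$ when
$|r|>2$. The proof below covers these three classical cases along with the rest.

An \emph{index} will mean a random vector in $\R^n$ with finitely many values.
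If an index $X$ has law $\mu$, we also write $B_Y(X)$, $\RD^d_X$ and $\cR^d(X)$.

\subsection{Earlier results and proof strategy}

Log-concave tails were first treated under growth conditions
\cite{Tal94,Lat,LT}. Rate--distortion integrals were brought into the subject
by Liu \cite{Liu}. They led to Bayesian proofs of the Gaussian theorem by Zadik
\cite{Zad} and of the Bernoulli theorem by Liu and Zadik \cite{LZ}. For related
decomposition theorems see \cite{BMM2,HWW2}.

The original proof of Theorem~\ref{thm:main} starts from the two-sided chaining
theorem for exponential processes \cite{Tal94,LT}. It derives a truncation
principle in convex order from the theorems of Strassen and Pr\'ekopa, passes
from sets to laws by replication, and expands each coordinate into a series of
truncated exponentials. Bednorz, Martynek and Meller \cite{BMM} replace the
truncation principle by a variational argument, and keep the exponential
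theorem, the replication and the expansion.

Closest in outline to our proof is the work of Bednorz \cite{Bed}, who obtains
an analogous theorem, with a different cost, for unconditional log-concave
densities. He uses the Bednorz--Lata\l a and Fernique--Talagrand theorems to
split the index into a regular part and a part bounded in $\ell_1$. The second
part is handled by a multiscale combinatorial study of the largest coefficients,
and a further step passes from sets to laws \cite[Sections~6--10]{Bed}.

We use a splitting of the same kind, but we work with one law throughout and
prove everything that we need about processes. There are two steps.

The first step shows that every index $A$ satisfies
\begin{equation}\label{eq:intro-l1}
 B_Y(A)+\E\norm A_1\asymp\cR^\Psi(A)+\E\norm A_1.
\end{equation}
Let $J(t)$ be the mutual information of the coupling that maximizes
$\E\ip AY-tI(A;Y)$. Its integral over $t$ is at most $B_Y(A)$. Bednorz
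\cite[Section~3]{Bed} bounds $J$ from above by a rate--distortion function; see
also \cite{Liu2} for the Gaussian case. Our main new estimate goes in the other
direction, one scale at a time:
\begin{equation}\label{eq:intro-key}
 \RD^\Psi_A(6t)\lesssim J(t)+\E\sum_i\log(1+A_i^2/t^2).
\end{equation}
Its proof is one-dimensional. If a large value of $A_i$ is both hard to predict
and expensive to ignore, then the coupling makes $|Y_i|$ large, and this is paid
for by $J(t)$.

The second step writes any index as $X=A+Z$, where $\E\norm A_1$, $B_Y(Z)$ and
$\cR^\Psi(Z)$ are bounded by a multiple of each side of \eqref{eq:main-law}. It
rests on the lower bound for signs. Here the Cauchy channel, the interpolation
and the leave-one-out estimator are due to Liu and Zadik \cite[Section~3]{LZ}.
We shorten their argument in two places. A dual transport potential gives the
prescribed-law bound without replication. Keeping the logarithmic loss, which
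they truncate, lets us replace their information--estimation inequality by one
use of the chain rule. The vector $Z$ is then built by clipping increments, as
in \cite{LZ,HWW,Bed}.

Both steps integrate the derivative of a penalized supremum, an idea familiar
from van Handel's interpolation method \cite{vH} and from \cite{Zad}. The facts
used without proof are basic properties of information \cite{PW},
finite-dimensional separation and linear programming duality, and the Poisson
formula for a half-plane. Section~\ref{sec:codes} contains the preliminaries,
Sections~\ref{sec:l1} and~\ref{sec:general} carry out the two steps, and
Section~\ref{sec:measures} deduces \eqref{eq:main-set}.

\section{Costs and codes}\label{sec:codes}

This section records what we need about a single coordinate, and then relates
$\RD^d$ to random and deterministic approximations of the index. Besides $\Psi$
we use two costs that are the same in every coordinate:
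\[
 \chi(r)=\min(1,r^2),\qquad \ell(r)=\log(1+r^2).
\]
They satisfy
\begin{equation}\label{eq:costs}
 \chi\le4\Psi_i,\qquad\chi\le2\ell,\qquad\int_0^\infty\ell(a/t)\,dt=\pi|a|.
\end{equation}
The functions $t\mapsto\RD^d_X(t)$ and $t\mapsto F^d_t(x,\nu)$ are nonnegative
and nonincreasing. For any such function $\phi$,
\begin{equation}\label{eq:dyadic}
 \int_0^\infty\phi(t)\,dt\le\sum_{k\in\Z}r_k\phi(r_k)\le2\int_0^\infty\phi(t)\,dt.
\end{equation}

\subsection{A scalar area identity}

Put $\xi_i=N_i(|Y_i|)$. By left-continuity $\{N_i\le p\}=[0,q_i(p)]$, so
\begin{equation}\label{eq:xi}
 \xi_i>p\iff|Y_i|>q_i(p),\qquad
 \Prob(\xi_i>p)\le e^{-p}\le\Prob(|Y_i|\ge q_i(p)).
\end{equation}
Hence $\E e^{\xi_i/2}\le2$ and $\E|Y_i|\ge1/e$. For $p\ge1$, convexity gives
$N_i(q_i(p)/p)\le1$, that is, $q_i(p)\le p$. Thus
$|Y_i|\le q_i(1+\xi_i)\le1+\xi_i$ and $\E e^{|Y_i|/2}\le4$. By symmetry and the
power series of $\cosh$,
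\begin{equation}\label{eq:mgf}
 \E e^{sY_i}\le1+4s^2\bigl(\E\cosh(Y_i/2)-1\bigr)\le e^{12s^2},\qquad|s|\le1/2.
\end{equation}
The next identity is the one-dimensional case of \cite[Lemma~3.1]{HWW}.

\begin{lemma}\label{lem:area}
For $p\ge1$ and $a\in\R$,
\begin{equation}\label{eq:area}
 |a|\,q_i(p)=\int_0^\infty\min\{2p-1,\Psi_i(a/t)\}\,dt.
\end{equation}
Consequently, if $m\ge1$ and $\Psi_i(a)\ge4m$, then
$|a|\,(q_i(2m)-q_i(m))\ge2m$.
\end{lemma}

\begin{proof}
Drop the subscript. If $q(p)<b$, then $N(q(p))=p$ by continuity, and
$\int_0^{q(p)}\sigma=2p-1$. If $q(p)=b$, then $\Psi\le\int_0^b\sigma\le2p-1$.
Since $\sigma$ is nondecreasing, in both cases
\[
 \min\{2p-1,\Psi(a/t)\}=\int_0^{q(p)}\sigma(u)\ind_{\{t<|a|/\sigma(u)\}}\,du.
\]
Integrating in $t$ gives \eqref{eq:area}. If $\Psi(a)\ge4m$, the integrand in
\eqref{eq:area} for $p=2m$ exceeds the one for $p=m$ by $2m$ on $(0,1]$, and it
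is nowhere smaller.
\end{proof}

\subsection{Information inequalities}

Let $A$ take finitely many values. We use the chain rule, data processing, and
the two standard variational bounds
\begin{align}
 \E f(A,U)&\le I(A;U)+\E\log\int e^{f(A,u)}\,\Law(U)(du),\label{eq:DV}\\
 I(A;U\mid O)&\le\E\KL\bigl(\Law(U\mid A,O)\,\Vert\,Q_O\bigr).\label{eq:reference}
\end{align}
In the first, $f$ may take the value $-\infty$ and $f(A,U)$ has an integrable
positive part. In the second, $Q_O$ is any law that depends only on $O$. For
$U=A$ it reads $\Ent(U\mid O)\le-\E\log Q_O(U)$, and this remains true when
$Q_O$ has total mass less than one.

Since $|a+b|/2\le\max(|a|,|b|)$, every cost satisfies
\begin{equation}\label{eq:triangle}
 d_i\Bigl(\frac{a+b}2\Bigr)\le d_i(a)+d_i(b),\qquad
 D^d_{2t}(x,y)\le D^d_t(x,z)+D^d_t(z,y).
\end{equation}
The resampling in the following lemma is also used in \cite{Liu,LZ,HWW}.

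\begin{lemma}\label{lem:codes}
Let $X$ be an index with law $\mu$. For every random vector $U$ defined jointly
with $X$,
\begin{equation}\label{eq:code}
 \RD^d_X(2t)\le I(X;U)+2\E D^d_t(X,U).
\end{equation}
For every finitely supported law $\nu$,
\begin{equation}\label{eq:F-RD}
 \E F^d_t(X,\mu)\le\RD^d_X(t),\qquad\RD^d_X(2t)\le2\E F^d_t(X,\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $X,X'$ be conditionally independent and identically distributed given $U$.
Then $I(X;X')\le I(X;U)$, and $(X',U)$ has the law of $(X,U)$. So
\eqref{eq:triangle} gives \eqref{eq:code}. The first part of \eqref{eq:F-RD} is
\eqref{eq:DV} with $f=-D^d_t$, applied to a pair with both marginals $\mu$. For
the second we may assume that the right side is finite. Given $X=x$, let $U=y$
with probability $\nu(y)\exp\{F^d_t(x,\nu)-D^d_t(x,y)\}$. By
\eqref{eq:reference} with $Q=\nu$ we have
$I(X;U)+\E D^d_t(X,U)\le\E F^d_t(X,\nu)$. Now use \eqref{eq:code}.
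\end{proof}

\subsection{Deterministic codes}

Up to constants, the approximation can be a function of the index. The proof is
a greedy selection, of the type used to turn majorizing measures into partitions
\cite{Tal21}. We have to avoid an additive constant, because the bound will be
integrated over all scales.

\begin{lemma}\label{lem:quantize}
For every index $X$, cost $d$ and $t>0$, there is a function $\hat X$ of $X$ with
\[
 \Ent(\hat X)+\E D^d_{2t}(X,\hat X)\le8\RD^d_X(t).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X$, omit $d$, and put $F(x)=F_t(x,\mu)$, which is
finite on $\supp\mu$. Go through $\supp\mu$ in nondecreasing order of $F$. If a
previously selected point $y$ has $D_{2t}(x,y)\le6F(x)$, put $\hat x=y$.
Otherwise select $x$ and put $\hat x=x$. Then $D_{2t}(x,\hat x)\le6F(x)$ and
$F(\hat x)\le F(x)$. It suffices to prove that
\begin{equation}\label{eq:kraft}
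 \sum_{y\text{ selected}}e^{-2F(y)}\le1.
\end{equation}
Indeed, this gives $\Ent(\hat X)\le2\E F(\hat X)\le2\E F(X)$, and
\eqref{eq:F-RD} finishes the proof.

We may assume that at least two points are selected. For a selected $y$, let
$2\delta_y$ be the least value of $D_{2t}(y,y')$ over the other selected points
$y'$. By construction $3F(y)<\delta_y\le\infty$. By \eqref{eq:triangle} the
sets $\{x:D_t(x,y)<\delta_y\}$ are disjoint, so their $\mu$-masses $w_y$ have
sum at most one. Put $u_y=e^{-F(y)}$ and $z_y=e^{-\delta_y/3}<u_y\le1$. The
definition of $F$ gives $u_y\le w_y+(1-w_y)z_y^3$, and therefore
\begin{equation}\label{eq:mass}
 1-w_y\le\frac{1-u_y}{1-z_y^3}\le\frac1{1+z_y+z_y^2}.
\end{equation}
Thus $z_y+z_y^2\le1$ whenever $w_y\le1/2$. The same holds when $w_y>1/2$,
because the point $y'$ that defines $\delta_y$ then has $w_{y'}\le1/2$ and
$z_{y'}\ge z_y$. Hence $z_y^3(1+u_y)\le u_y(z_y^2+z_y^3)\le u_y$, which means
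that $1/(1-z_y^3)\le1+u_y$. The first inequality in \eqref{eq:mass} now yields
$w_y\ge u_y^2$, and \eqref{eq:kraft} follows.
\end{proof}

\begin{corollary}\label{cor:sum}
Any two jointly defined indices $A,Z$ satisfy
\[
 B_Y(A\pm Z)\le B_Y(A)+B_Y(Z),\qquad
 \cR^d(A\pm Z)\lesssim\cR^d(A)+\cR^d(Z).
\]
\end{corollary}

\begin{proof}
A coupling of $A\pm Z$ with $Y$ extends to a coupling of $(A,Z)$ with $Y$, and
$-Y$ has the law of $Y$. This gives the first bound. For the second, take
$\hat A,\hat Z$ from Lemma~\ref{lem:quantize} and use \eqref{eq:code} at scale
$4t$ with $U=\hat A\pm\hat Z$. By \eqref{eq:triangle},
$\RD^d_{A\pm Z}(8t)\le16\RD^d_A(t)+16\RD^d_Z(t)$.
\end{proof}

\section{The comparison up to an \texorpdfstring{$\ell_1$}{l1} term}\label{sec:l1}

In this section we prove \eqref{eq:intro-l1}. It is the only place where the
values of $\Psi_i$ outside $[-2,2]$ matter.

\begin{proposition}\label{prop:l1}
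For every index $A$,
\begin{align}
 B_Y(A)&\lesssim\cR^\Psi(A)+\E\norm A_1,\label{eq:l1-upper}\\
 \cR^\Psi(A)&\lesssim B_Y(A)+\E\norm A_1.\label{eq:l1-lower}
\end{align}
\end{proposition}

Put $L(t)=\E\sum_i\ell(A_i/t)$, so that $\int_0^\infty L(t)\,dt=\pi\E\norm A_1$.
Both proofs use the following bound, valid for every coupling of $A$ and $Y$:
\begin{equation}\label{eq:sparse}
 \E\sum_i\xi_i\ind_{\{|A_i|>t\}}\le2I(A;Y)+2L(t).
\end{equation}
To obtain it, apply \eqref{eq:DV} to half the sum. The $\xi_i$ are independent,
and $\log\E e^{\xi_i/2}\le\log2\le\ell(a/t)$ when $|a|>t$.

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:l1-upper}]
Fix a coupling of $A$ and $Y$. Since $|Y_i|\le q_i(1+\xi_i)$,
Lemma~\ref{lem:area} gives
\[
 \E\ip AY\le\int_0^\infty\Theta(t)\,dt,\qquad
 \Theta(t)=\E\sum_i\min\{1+2\xi_i,\Psi_i(A_i/t)\}.
\]
Fix $t$. Take any coupling of $A$ with a copy $A'$, and make $A'$ conditionally
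independent of $Y$ given $A$. By \eqref{eq:triangle}, and because
$\Psi_i\le\chi$ on $[-1,1]$,
\[
 \min\Bigl\{1+2\xi_i,\Psi_i\Bigl(\frac{A_i}{2t}\Bigr)\Bigr\}
 \le\Psi_i\Bigl(\frac{A_i-A_i'}t\Bigr)+\chi\Bigl(\frac{A_i'}t\Bigr)
   +2\xi_i\ind_{\{|A_i'|>t\}}.
\]
Sum over $i$, and use \eqref{eq:sparse} for $A'$ together with
$I(A';Y)\le I(A;A')$. Minimizing over $A'$, we get
$\Theta(2t)\le4\RD^\Psi_A(t)+6L(t)$. It remains to integrate in $t$.
\end{proof}

\subsection{The Gibbs coupling}

The next lemma describes the optimizer in entropic optimal transport. It is
contained in \cite[Proposition~3.1]{Bed}, and we include its short proof.

\begin{lemma}\label{lem:gibbs}
Let $\mu$ be the law of $A$. For each $t>0$ there is a coupling of $A$ and $Y$
of the form
\begin{equation}\label{eq:gibbs}
 \Prob(A=a\mid Y=y)=\mu(a)\exp\{\ip ay/t-\alpha(a)-\beta(y)\},
\end{equation}
with real-valued $\alpha,\beta$ depending on $t$, such that the mutual
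informations $J(t)$ of these couplings satisfy $\int_0^\infty J(t)\,dt\le B_Y(A)$.
\end{lemma}

\begin{proof}
For $\alpha:\supp\mu\to\R$ put
\[
 \beta(y)=\log\sum_a\mu(a)e^{\ip ay/t-\alpha(a)},\qquad
 G(\alpha)=\E\alpha(A)+\E\beta(Y).
\]
Then the right side of \eqref{eq:gibbs} is a probability vector $\kappa_y$.
Adding a constant to $\alpha$ does not change $G$. If $\min\alpha=0$, then
$\E Y=0$ gives $G(\alpha)\ge\mu_*\max\alpha+\log\mu_*$, where $\mu_*$ is the
least positive mass of $\mu$. So $G$ has a minimizer. There its partial
derivatives $\mu(a)-\E\kappa_Y(a)$ vanish, and \eqref{eq:gibbs} has the required
marginal.

Every coupling of $A$ and $Y$ satisfies
\[
 \E\ip AY/t-I(A;Y)=G(\alpha)-\E\KL\bigl(\Law(A\mid Y)\,\Vert\,\kappa_Y\bigr).
\]
Hence \eqref{eq:gibbs} attains the supremum $K(t)$ of $\E\ip AY-tI(A;Y)$ over
couplings. The function $K$ is convex and has the subgradient $-J(t)$ at $t$.
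Also $0\le K\le B_Y(A)$, where the lower bound comes from the independent
coupling. Integrating $J=-K'$ proves the lemma.
\end{proof}

\subsection{Conditional tails and the lower bound}

Let $(A,Y)$ be a coupling of the form \eqref{eq:gibbs} with $t=1$. Write
$Y_{-i}=(Y_j)_{j\ne i}$ and
\[
 p_i=\Prob(|A_i|>1\mid Y_{-i}),\qquad
 M_i=\begin{cases}
 \min\{\log(1/p_i),\Psi_i(A_i/3)\},&|A_i|>1,\\
 0,&|A_i|\le1.
 \end{cases}
\]
Thus $M_i$ is the smaller of the cost of announcing a large coordinate and the
cost of replacing it by zero. It is almost surely finite.

\begin{lemma}\label{lem:key}
Almost surely, $M_i\le4+8\,\E[\xi_i\mid A,Y_{-i}]$.
\end{lemma}

\begin{proof}
Fix the value of $Y_{-i}$, and regard $\beta$ as a function of the $i$-th
variable alone. Let $P$ be the law of $Y_i$. By \eqref{eq:gibbs}, the law of
$Y_i$ given $(A,Y_{-i})$ is $Q_{A_i}$, where
\[
 Q_s(dy)\ \propto\ e^{sy-\beta(y)}P(dy).
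\]
Since $Y_i$ is independent of $Y_{-i}$,
\begin{equation}\label{eq:mixture}
 P=\sum_s\Prob(A_i=s\mid Y_{-i})\,Q_s.
\end{equation}

Consider a value $s$ of $A_i$ for which $M_i=4m$ with $m\ge1$; for the other
values there is nothing to prove. We take $s>0$, the negative case being its
mirror image. Put $u=q_i(m)$ and $v=q_i(2m)$. From $\Psi_i(s/3)\ge4m>\Psi_i(2)$
and Lemma~\ref{lem:area} we get
\begin{equation}\label{eq:gap}
 s>6,\qquad s(v-u)\ge6m.
\end{equation}
By \eqref{eq:xi} and symmetry, $P[v,\infty)\ge e^{-2m}/2$. The values outside
$[-1,1]$ have total weight $p_i\le e^{-4m}\le e^{-2m}/4$ in \eqref{eq:mixture}.
So some value $s_0\in[-1,1]$ of $A_i$ has $Q_{s_0}[v,\infty)\ge e^{-2m}/4$.

The density of $Q_s$ with respect to $Q_{s_0}$ is proportional to
$e^{(s-s_0)y}$, and $(s-s_0)(v-u)\ge5m$ by \eqref{eq:gap}. Therefore
\[
 Q_s(-\infty,u]\le\frac{e^{(s-s_0)u}}{e^{(s-s_0)v}\,Q_{s_0}[v,\infty)}
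 \le4e^{-3m}\le\frac12.
\]
So $Y_i>q_i(m)$, and hence $\xi_i>m$, with conditional probability at least
$1/2$. This gives $\E[\xi_i\mid A,Y_{-i}]\ge m/2=M_i/8$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:l1-lower}]
By Lemma~\ref{lem:gibbs} it is enough to prove \eqref{eq:intro-key}, namely
\[
 \RD^\Psi_A(6t)\lesssim J(t)+L(t).
\]
Replacing $A$ by $A/t$, we may assume that $t=1$. Since $M_i$ vanishes unless
$|A_i|>1$, Lemma~\ref{lem:key} and \eqref{eq:sparse} give
\begin{equation}\label{eq:sum-M}
 \sum_i\E M_i\lesssim J(1)+L(1).
\end{equation}

If $|A_i|>1$ and $\log(1/p_i)\le\Psi_i(A_i/3)$, let $U_i$ be the nonzero integer
obtained by rounding $A_i$ toward zero. Otherwise let $U_i=0$. In all cases
\[
 \Psi_i\bigl((A_i-U_i)/3\bigr)\le M_i+\chi(A_i).
\]
To bound the entropy of $U_i$ given $Y$, give weight $1/(1+p_i)$ to zero and
weight $p_i/(4j^2(1+p_i))$ to each integer $j\ne0$. These weights depend only on
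$Y$, and their sum is at most one. Since $\E p_i=\Prob(|A_i|>1)$,
\[
 \Ent(U_i\mid Y)
 \le\E p_i+\E\Bigl[\ind_{\{U_i\ne0\}}\log\frac{4A_i^2}{p_i}\Bigr]
 \le\E M_i+C\,\E\ell(A_i).
\]
Finally, $I(A;U)\le I(A;Y)+\sum_i\Ent(U_i\mid Y)$. Thus \eqref{eq:code} at
scale $3$ gives
\[
 \RD^\Psi_A(6)\le J(1)+3\sum_i\E M_i+CL(1),
\]
and \eqref{eq:sum-M} completes the proof.
\end{proof}

\section{General indices}\label{sec:general}

We now remove the $\ell_1$ term from Proposition~\ref{prop:l1}. We first show
that $\cR^\chi(X)$ is dominated by both sides of \eqref{eq:main-law}. We then
decompose $X$ so that all the unwanted terms are dominated by $\cR^\chi(X)$.

\subsection{The Cauchy channel}

Let $\eps$ be uniform on $\{-1,1\}^n$, and let $W$ have independent coordinates
with density $1/(\pi(1+w^2))$. The Poisson formula for the function
$z\mapsto\log|z+h+\mathrm i|^2$ on the upper half-plane gives
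$\E\ell(W_1+h)=\log(4+h^2)$. This yields the known identity \cite{CN}
\begin{equation}\label{eq:cauchy}
 \KL\bigl(\Law(W_1+h)\,\Vert\,\Law(W_1)\bigr)=\E\ell(W_1+h)-\E\ell(W_1)=\ell(h/2).
\end{equation}
The estimate \eqref{eq:risk} below is a prescribed-law version of
\cite[Section~3]{LZ}.

\begin{proposition}\label{prop:cauchy}
Every index $X$ satisfies $\cR^\ell(X)\le6\pi B_\eps(X)$. Consequently,
\begin{equation}\label{eq:core}
 \cR^\chi(X)\lesssim\min\{B_Y(X),\cR^\Psi(X)\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The error.}
The number $B_\eps(X)$ is the value of a finite transport problem. By linear
programming duality there is a function $\varphi$ on $\{-1,1\}^n$ such that
\[
 B_\eps(X)=\E g(X)+\E\varphi(\eps),\qquad
 g(z)=\max_{\eta\in\{-1,1\}^n}\{\ip z\eta-\varphi(\eta)\}.
\]
Separating the cases $\eta_i=\pm1$, write
$g(z)=\max\{z_i+g_i^+(z),-z_i+g_i^-(z)\}$, where $g_i^\pm$ do not depend on
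$z_i$. Put $\zeta_i=(g_i^--g_i^+)/2$. If $z_i\ne\zeta_i(z)$, every maximizer has
$\eta_i=\sgn(z_i-\zeta_i(z))$. Take $W$ independent of $X$ and set
\[
 O_t=X+tW,\qquad U_t=(\zeta_i(O_t))_{i\le n},\qquad
 \mathcal E(t)=\E D^\ell_t(X,U_t).
\]

For fixed $X$ and $W$, the function $f(t)=g(X+tW)-t\norm W_1$ is continuous and
piecewise affine. Wherever it is differentiable, $-f'(t)=\sum_i(|W_i|-W_i\eta_i)$
for any maximizer $\eta$. All terms of this sum are nonnegative, so
\[
 -f'(t)\ge2\sum_i|W_i|\,
 \ind\{W_i\text{ is strictly between }0\text{ and }(U_{t,i}-X_i)/t\}.
\]
The variable $W_i$ is independent of $(X_i,U_{t,i})$, and
$2\int_0^r\frac{w\,dw}{\pi(1+w^2)}=\ell(r)/\pi$. Hence the right side has
expectation $\mathcal E(t)/\pi$. On the other hand $f(0)=g(X)$, and the choice
$\eta=\sgn W$ gives $f(t)\ge\ip X{\sgn W}-\varphi(\sgn W)$ for all $t$. The
vector $\sgn W$ is independent of $X$ and has the law of $\eps$. Integrating in
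$t$ and taking expectations, we obtain
\begin{equation}\label{eq:risk}
 \int_0^\infty\mathcal E(t)\,dt\le\pi B_\eps(X).
\end{equation}

\emph{The information.}
Let $\mathcal I(t)=I(X;O_t)$. Using \eqref{eq:reference} with the law of $tW$,
and then \eqref{eq:cauchy}, we get $\mathcal I(t)\le\E\sum_i\ell(X_i/(2t))$. So
$\mathcal I$ is integrable. Next let $O'=X+tW'/2$, where $W'$ is an independent
copy of $W$. Given $O_t$, use as reference in \eqref{eq:reference} the law of
$U_t+tW'/2$. By the chain rule and \eqref{eq:cauchy},
\[
 \mathcal I(t/2)=I(X;O')\le I(X;O_t)+I(X;O'\mid O_t)\le\mathcal I(t)+\mathcal E(t).
\]
The left side has integral $2\int\mathcal I$, so
$\int\mathcal I\le\int\mathcal E$. By \eqref{eq:code},
$\RD^\ell_X(2t)\le\mathcal I(t)+2\mathcal E(t)$. Together with \eqref{eq:risk},
this gives $\cR^\ell(X)\le6\pi B_\eps(X)$.

\emph{From signs to $Y$.}
Given a coupling of $X$ and $\eps$, take a copy $Y'$ of $Y$ and signs $\theta_i$
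with $\E\theta_i=1/(e\E|Y_i|)\le1$, independent of one another and of
$(X,\eps)$. The vector $(\eps_i\theta_i|Y_i'|)_{i\le n}$ has the law of $Y$, and
its conditional mean given $(X,\eps)$ is $\eps/e$. Hence $B_\eps(X)\le eB_Y(X)$.
By \eqref{eq:costs} we have $\cR^\chi\le2\cR^\ell$ and $\cR^\chi\le4\cR^\Psi$,
and \eqref{eq:core} follows.
\end{proof}

\subsection{A decomposition of the index}

\begin{proposition}\label{prop:split}
For every index $X$ there is a function $Z$ of $X$ such that
\[
 \E\norm{X-Z}_1+B_Y(Z)+\cR^\Psi(Z)\lesssim\cR^\chi(X).
\]
\end{proposition}

\begin{proof}
If $X$ is constant, take $Z=X$. Otherwise $\rho=\cR^\chi(X)$ is positive, by
\eqref{eq:F-RD}. Lemma~\ref{lem:quantize} and \eqref{eq:dyadic} provide
functions $U_k$ of $X$ with
\[
 \sum_{k\in\Z}r_kc_k\lesssim\rho,\qquad c_k=\Ent(U_k)+\E D^\chi_{r_k}(X,U_k).
\]
Replace $U_k$ by $0$ for $k\le-k_0$ and by $X$ for $k\ge k_0$. This increases
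the sum by at most $2^{1-k_0}(\E\norm X_2^2+\Ent(X))$, which is less than $\rho$
for large $k_0$. Let $\Delta_k$ be $U_{k+1}-U_k$ with every coordinate clipped
to $[-2r_k,2r_k]$. Only finitely many $\Delta_k$ are nonzero, and we put
$Z=\sum_k\Delta_k$.

We have $\Ent(\Delta_k)\le c_k+c_{k+1}$. The inequality
$\min(2,|a|+|b|)^2\le4\chi(a)+4\chi(b)$ gives
$\E\norm{\Delta_k}_2^2\le4r_k^2(c_k+c_{k+1})$. Therefore
\begin{equation}\label{eq:chain}
 \sum_k\bigl(r_k\Ent(\Delta_k)+r_k^{-1}\E\norm{\Delta_k}_2^2\bigr)\lesssim\rho.
\end{equation}

\emph{The $\ell_1$ norm.}
Fix $i$. If $|X_i-U_{k,i}|\le r_k$ for all $k$, nothing is clipped in this
coordinate and $Z_i=X_i$. Otherwise let $j$ be the least integer with
$|X_i-U_{j,i}|>r_j$. The increments with $k\le j-2$ are not clipped in this
coordinate, and they add up to $U_{j-1,i}$. Thus
\[
 |X_i-Z_i|\le r_{j-1}+\sum_{k\ge j-1}2r_k=10r_j
 \le10\sum_kr_k\,\chi\Bigl(\frac{X_i-U_{k,i}}{r_k}\Bigr).
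\]
It follows that $\E\norm{X-Z}_1\le10\sum_kr_kc_k\lesssim\rho$.

\emph{The pairing.}
Apply \eqref{eq:DV} to $\ip{\Delta_k}Y/(4r_k)$, and use \eqref{eq:mgf} and
$I(\Delta_k;Y)\le\Ent(\Delta_k)$. This gives
\[
 B_Y(\Delta_k)\le4r_k\Ent(\Delta_k)+3r_k^{-1}\E\norm{\Delta_k}_2^2.
\]
By Corollary~\ref{cor:sum} and \eqref{eq:chain}, $B_Y(Z)\lesssim\rho$.

\emph{The rate--distortion integral.}
Put $Z_k=\sum_{j<k}\Delta_j$. Since $\norm{Z-Z_k}_\infty\le4r_k$, we have
$D^\Psi_{2r_k}(Z,Z_k)=\norm{Z-Z_k}_2^2/(16r_k^2)$. By Cauchy--Schwarz,
\[
 \norm{Z-Z_k}_2^2\le4r_k^{1/2}\sum_{j\ge k}r_j^{-1/2}\norm{\Delta_j}_2^2.
\]
So \eqref{eq:code} with $U=Z_k$ yields
\[
 r_k\RD^\Psi_Z(4r_k)\le r_k\sum_{j<k}\Ent(\Delta_j)
  +r_k^{-1/2}\sum_{j\ge k}r_j^{-1/2}\E\norm{\Delta_j}_2^2.
\]
Sum over $k$, using $\sum_{k>j}r_k=r_j$ and
$\sum_{k\le j}r_k^{-1/2}\le4r_j^{-1/2}$. By \eqref{eq:dyadic} and
\eqref{eq:chain}, $\cR^\Psi(Z)\lesssim\rho$.
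\end{proof}

\begin{proof}[Proof of \eqref{eq:main-law}]
Let $X\sim\mu$, take $Z$ from Proposition~\ref{prop:split}, and put $A=X-Z$.
We apply Corollary~\ref{cor:sum} to $X=A+Z$, then Proposition~\ref{prop:l1} to
$A$, and then Corollary~\ref{cor:sum} to $A=X-Z$. With $\rho=\cR^\chi(X)$ this
gives
\begin{gather*}
 B_Y(X)\lesssim B_Y(A)+\rho\lesssim\cR^\Psi(A)+\rho\lesssim\cR^\Psi(X)+\rho,\\
 \cR^\Psi(X)\lesssim\cR^\Psi(A)+\rho\lesssim B_Y(A)+\rho\lesssim B_Y(X)+\rho.
\end{gather*}
By \eqref{eq:core}, the last $\rho$ can be dropped in both lines.
\end{proof}

\section{The majorizing-measure formulas}\label{sec:measures}

It remains to compare the three functionals of a set. The first inequality in
\eqref{eq:F-RD} uses the same measure at every scale, so one separation argument
suffices; compare \cite[Corollary~1.2]{Bed}.

\begin{proposition}\label{prop:measures}
For every finite nonempty $T\subset\R^n$,
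\[
 \cM^\Psi(T)\le\cR^\Psi(T)\le4\Gamma^\Psi(T)\le8\cM^\Psi(T).
\]
\end{proposition}

\begin{proof}
The last inequality follows from \eqref{eq:dyadic} by taking all $\nu_k$ equal.
For the middle one, let $X\sim\mu\in\cP(T)$. By \eqref{eq:dyadic} and
\eqref{eq:F-RD}, every sequence $(\nu_k)$ satisfies
\[
 \cR^\Psi(\mu)\le2\sum_kr_k\RD^\Psi_\mu(2r_k)
 \le4\,\E\sum_kr_kF^\Psi_{r_k}(X,\nu_k).
\]

For the first, put $h_x(\nu)=\int_0^\infty F^\Psi_t(x,\nu)\,dt$. This function
is nonnegative and convex in $\nu$. It is finite when $\nu$ has full support,
because $F^\Psi_t(x,\nu)$ is at most $\log(1/\nu(x))$ and is $O(t^{-2})$ for
large $t$. The convex set
\[
 \{z\in\R^T:\text{ for some $\nu$ of full support, }z_x\ge h_x(\nu)
   \text{ for all }x\}
\]
does not meet the open convex set $\{z:\max_xz_x<\cM^\Psi(T)\}$. A functional
separating them has nonnegative coefficients. After normalization it is a law
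$\mu\in\cP(T)$ such that $\sum_x\mu(x)h_x(\nu)\ge\cM^\Psi(T)$ for every $\nu$ of
full support. Take $\nu=(1-\delta)\mu+\delta\nu_0$ with $\nu_0$ uniform on $T$,
use convexity, and let $\delta\downarrow0$. By \eqref{eq:F-RD},
\[
 \cM^\Psi(T)\le\sum_{x\in\supp\mu}\mu(x)h_x(\mu)\le\cR^\Psi(\mu)\le\cR^\Psi(T).
 \qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The comparison \eqref{eq:main-law} was obtained in Section~\ref{sec:general}.
With \eqref{eq:set-law} it gives $S_Y(T)\asymp\cR^\Psi(T)$, and
Proposition~\ref{prop:measures} supplies the rest of \eqref{eq:main-set}.
\end{proof}

\end{document}
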